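# Rough functions of polynomials in Wishart matrices: a sharp central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryc proved that traces of polynomials in independent complex Wishart matrices with general covariances are jointly asymptotically normal. We prove the same for $\operatorname{Tr}f(q(W_1,\dots,W_s))$, where $q$ is any self-adjoint polynomial and $f$ may be singular. Apart from polynomial growth, we require only that the modulus of absolute continuity $\omega$ of $f$ satisfies $\int_0^1\omega(\delta)^2\,d\delta/\delta<\infty$. This allows $f'\in L^p$ for every $p>1$, and no weaker condition on $\omega$ suffices. We also prove that the eigenvalue counting function of any Hermitian polynomial in Gaussian matrices, with arbitrary matrix coefficients, has variance $O(\log N)$ at every energy. The constant depends only on the number of Gaussian letters in the polynomial.

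## 1. Introduction

### 1.1. Setting and previous results

Let $Z_1,\dots,Z_s$ be independent standard Gaussian matrices of sizes $N\times p_r$, either all real ($\beta=1$) or all complex ($\beta=2$). Let $C_1,\dots,C_s$ be deterministic positive semidefinite $N\times N$ matrices, real if $\beta=1$. Put
$$W_r=N^{-1}C_r^{1/2}Z_rZ_r^*C_r^{1/2},\qquad W=(W_1,\dots,W_s),\qquad \operatorname{tr}=N^{-1}\operatorname{Tr}.$$
We use the following assumptions as $N\to\infty$.

- **(A1)** The sequences $p_r/N$ and $\operatorname{tr}C_r^k$ are bounded, for all $r,k$.
- **(A2)** The sequences $p_r/N$ and $\operatorname{tr}w(C_1,\dots,C_s)$ converge, for all $r$ and all words $w$.
- **(A3)** There is $K$ such that $\limsup_N\operatorname{tr}C_r^k\le K^k$ for all $r,k$.

Assumption (A2) implies (A1). Assumption (A3) holds if the norms $\|C_r\|$ are bounded.

**Polynomial test functions.** The main theorem of Bryc [B] says that under (A2), with $\beta=2$ and $p_r=\lceil\lambda_rN\rceil$, the centered traces of polynomials in $W$ converge jointly to a Gaussian vector. It extends [CD, MN, KMS]. See [R] for real matrices and [MMPS] for Wigner and deterministic matrices.

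**Other test functions, several matrices.** The results known to me require $f$ to be at least continuously differentiable.

- Belinschi, Capitaine, Dallaporta and Février [BCDF] treat resolvents of polynomials in Wigner and diagonal matrices.
- Collins and Nagatsu [CN, Theorems 5.4–5.5] treat smooth and $C^L$ functions of polynomials in the classical Gaussian and Haar ensembles.
- Diaz and Mingo [DM] reach $f\in C^1$ for ensembles that have a second-order limit distribution, a norm bound and a Poincaré inequality.

The Poincaré inequality bounds the variance through $\mathbb E\operatorname{tr}f'(q(W))^2$. This is in general infinite already for $f(x)=|x-x_0|^{1/2}$.

**One matrix.** For a sample covariance matrix with general population covariance, see [BS] for analytic $f$ and [NY] for $f\in C^3$. For a single Wigner matrix much more is known. Sosoe and Wong [SW] allow $f\in H^{1+\varepsilon}$, and Landon and Sosoe [LS] allow $f\in H^{1/2+\varepsilon}$ supported in the bulk. From [LS], Cipolloni and Lopatto [CL] deduce that the centered counting function converges in $H^{-\varepsilon}$ in the bulk.

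These Wigner results use local laws. For polynomials in several matrices, optimal local laws rest on a stability analysis of the matrix Dyson equation [EKN, GHW]. We make no stability assumption and exclude no energies. The limiting spectrum may have atoms, edges or other singularities, and these may coincide with the singularities of $f$.

### 1.2. New results

For $g\in L^1(\mathbb R)$ define
$$\omega_g(\delta)=\sup_{|A|\le\delta}\int_A|g|,\qquad [g]^2=\int_0^1\omega_g(\delta)^2\,\frac{d\delta}{\delta}.$$
Thus $\omega_{f'}$ is the modulus of absolute continuity of $f$. Let $\mathcal D$ be the class of locally absolutely continuous $f:\mathbb R\to\mathbb R$ such that
$$f'=g+h,\qquad g\in L^1,\quad [g]<\infty,\quad |h(x)|\le c(1+|x|)^k\ \text{ for some }c,k.$$
Hölder's inequality gives $\omega_g(\delta)\le\delta^{1-1/p}\|g\|_{L^p}$. So $\mathcal D$ contains every $f$ with $f'\in L^p(\mathbb R)$ for some $1<p\le\infty$. It also contains all polynomials and $|x-x_0|^\alpha$ for every $\alpha>0$. It even allows the non-Hölder cusps $(\log(1/|x-x_0|))^{-a}$ with $a>1/2$.

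**Theorem 1 (central limit theorem).** *Let $q_1,\dots,q_d$ be self-adjoint noncommutative polynomials and let $f_1,\dots,f_d\in\mathcal D$. Put*
$$S_N=\big(\operatorname{Tr}f_j(q_j(W))-\mathbb E\operatorname{Tr}f_j(q_j(W))\big)_{j\le d},$$
*and let $\Sigma_N$ be the covariance matrix of $S_N$.*

*(a) Under (A1), $\Sigma_N$ is bounded and $\mathbb Ee^{i\xi\cdot S_N}-e^{-\xi\cdot\Sigma_N\xi/2}\to0$ for every $\xi\in\mathbb R^d$.*

*(b) Assume (A2), and assume either (A3) or that the $f_j$ are polynomials. Then $\Sigma_N$ has a limit $\Sigma$, and $S_N$ converges in law to $N(0,\Sigma)$.*

Bryc's theorem is the case $f_j(x)=x$ of (b), applied to $(q+q^*)/2$ and $(q-q^*)/(2i)$. Part (a) also holds for non-Gaussian entries that have a Gaussian component (Proposition 10).

The condition on the modulus cannot be weakened, even for one white Wishart matrix.

**Theorem 2 (sharpness).** *Let $\omega$ be continuous, concave and nondecreasing on $[0,1]$, with $\omega(0)=0$ and $\int_0^1\omega(\delta)^2d\delta/\delta=\infty$. Take $C_1=I$ and $p_1=N$. There is an absolutely continuous $f$, with $f'$ supported in $[0,4]$ and $\omega_{f'}\le\omega$ on $[0,1]$, such that $\operatorname{Tr}f(W_1)-c_N$ is not tight for any constants $c_N$.*

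Theorem 1 rests on a nonasymptotic result for a much wider class of matrices. A *Hermitian matrix polynomial of length $m\ge1$* is a map $P$ from $\mathbb R^{a\times b}$ to the Hermitian $N\times N$ matrices of the form
$$P(X)=A_0+\sum_wA_{w,0}X^{\epsilon_{w,1}}A_{w,1}\cdots X^{\epsilon_{w,m_w}}A_{w,m_w},\qquad\sum_wm_w=m.\tag{1.1}$$
Each $X^\epsilon$ is $X$ or $X^T$, and the coefficients are arbitrary complex matrices of compatible sizes. Independent real or complex Gaussian matrices can be built from blocks of one real Gaussian matrix. Hence (1.1) covers all self-adjoint polynomials in Wishart, GOE, GUE, Ginibre and deterministic matrices.

We write $\|\cdot\|_p$ for Schatten norms, $\|\cdot\|$ for the operator norm, and $\partial_B$ for the derivative in the direction $B\in\mathbb R^{a\times b}$. Put
$$\kappa=\tfrac12m^{3/2},\qquad L(X)=\sup_{\|B\|_2=1}\|\partial_BP(X)\|_1.$$

**Theorem 3 (nonasymptotic bounds).** *Let $P$ be as in (1.1), let $X$ have independent $N(0,1)$ entries, and put $\Lambda=(\mathbb EL(X)^2)^{1/2}$.*

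*(a) If $f$ is absolutely continuous and $f'\in L^1(\mathbb R)$, then*
$$\operatorname{Var}\operatorname{Tr}f(P(X))\le2(\kappa+\Lambda)^2[f']^2.$$

*(b) Let $\mathcal N(x)$ be the number of eigenvalues of $P(X)$ in $(-\infty,x]$. For all $x\in\mathbb R$ and $v>0$,*
$$\operatorname{Var}\mathcal N(x)\le m^3\log N+m/2,$$
$$\mathbb P\Big(\sup_y|\mathcal N(y)-\mathbb E\mathcal N(y)|>2+m^{3/2}\sqrt{v(v+\log(mN))}\Big)\le6Ne^{-v}.$$

For example, the number of positive eigenvalues of $W_1-W_2$ has variance at most $64\log N+2$, whatever the covariances and sample sizes.

Taking $v$ to be a multiple of $\log N$ shows that $\sup|\mathcal N-\mathbb E\mathcal N|=O(\log N)$ with high probability. The order $\log N$ is optimal for both the variance and the supremum, since the GUE attains it [G, CFLW]. The local laws of [EKN] give errors $N^\varepsilon$, in the bulk and under stability conditions.

**Corollary 4.** *Assume (A2) and (A3). Let $q$ be self-adjoint, let $\mathcal N$ be the counting function of $q(W)$, and let $\chi\in C_c^\infty(\mathbb R)$ be real. For every $\varepsilon>0$, the function $\chi\cdot(\mathcal N-\mathbb E\mathcal N)$ converges in law in $H^{-\varepsilon}(\mathbb R)$ to a centered Gaussian element.*

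Theorems 1 and 2 give the optimal condition on $\omega_{f'}$. They do not cover all of $H^{1/2+\varepsilon}$: neither that space nor $\mathcal D$ contains the other.

### 1.3. Method

The main new estimate is Proposition 7. It says that the expected rate at which eigenvalues cross a given level, when $X$ moves in any fixed unit direction, is at most $\kappa$.

Its proof combines two known ideas with the fact that eigenvalue gradients have bounded rank. The first is Kane's count of zeros along a Gaussian rotation [K]. The second is to work with one row at a time and recover a Hilbert–Schmidt norm from a random test vector, as in the Wegner estimate of Aizenman, Peled, Schenker, Shamis and Sodin [APSSS].

The Brownian martingale representation then gives Theorem 3. For smooth $f$, normality comes from Chatterjee's second-order Poincaré inequality [Ch]. The extension to $\mathcal D$ is the usual approximation argument, as in [Sh].

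## 2. Eigenvalue velocities

Let $P$ be as in (1.1), and let $\lambda_1(X)\le\dots\le\lambda_N(X)$ be the eigenvalues of $P(X)$. By Weyl's inequality they are locally Lipschitz. Gradients are taken with respect to $\langle A,B\rangle=\operatorname{Tr}A^TB$. The Leibniz rule gives
$$\partial_BP(X)=\sum_{i=1}^mU_i(X)B^{\epsilon_i}V_i(X)\tag{2.1}$$
for matrices $U_i(X),V_i(X)$ that do not depend on $B$.

**Lemma 5.** *There is an open set $\Omega\subset\mathbb R^{a\times b}$ of full measure on which every $\lambda_k$ is smooth and*
$$\operatorname{rank}\nabla\lambda_k\le m,\qquad\sum_k|\partial_B\lambda_k|\le L\,\|B\|_2.$$

*Proof.* The number of distinct eigenvalues of $P(X)$ is the rank of the Gram matrix $(\operatorname{Tr}P(X)^{i+j})_{0\le i,j<N}$. Its entries are polynomials in $X$, so this rank is maximal on an open set $\Omega$ of full measure.

Near a point of $\Omega$, distinct eigenvalues stay distinct by continuity, and a multiple eigenvalue cannot split by maximality. By the Riesz formula, the projection $\Pi$ onto the eigenspace of $\lambda_k$ is smooth there. Hence so is $\lambda_k=\operatorname{Tr}(P\Pi)/\operatorname{Tr}\Pi$.

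Differentiate $P\Pi=\lambda_k\Pi$ and multiply on the left by $\Pi$. This gives $\Pi(\partial_BP)\Pi=(\partial_B\lambda_k)\Pi$. So for an orthonormal eigenbasis $(\psi_k)$,
$$\partial_B\lambda_k=\psi_k^*(\partial_BP)\psi_k.$$
It follows that $\sum_k|\partial_B\lambda_k|\le\|\partial_BP\|_1$. By (2.1), we also have $\partial_B\lambda_k=\sum_{i\le m}y_i^TBz_i$ for complex vectors $y_i,z_i$ independent of $B$. Thus $\nabla\lambda_k=\sum_{i\le m}y_iz_i^T$ has rank at most $m$. ∎

**Lemma 6.** *Let $X(\theta)=Y+R_1\cos\theta+R_2\sin\theta$, where every real linear combination of $R_1,R_2$ has rank at most $\rho$. Put $\mu_k(\theta)=\lambda_k(X(\theta))$. For every Borel $\phi\ge0$,*
$$\sum_k\int_0^{2\pi}\phi(\mu_k(\theta))\,|\mu_k'(\theta)|\,d\theta\le2m\min(\rho,N)\,\|\phi\|_{L^1}.$$

*Proof.* Put $\ell=\min(\rho,N)$. Fix $x\in\mathbb R$ and $R$ in the span of $R_1,R_2$.

Replace the $i$-th occurrence of $X$ in (1.1) by $Y+t_iR$, for $i=1,\dots,m$. The resulting matrix is affine in each $t_i$, and the coefficient of $t_i$ has rank at most $\ell$. After subtracting $xI$, its determinant therefore has degree at most $\ell$ in each $t_i$. Setting all $t_i=t$, we see that $\det(P(Y+tR)-x)$ has degree at most $m\ell$ in $t$.

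This holds for every $R$ in the span. So $\det(P(Y+t_1R_1+t_2R_2)-x)$ has total degree at most $m\ell$ in $(t_1,t_2)$, and
$$D_x(\theta)=\prod_k(\mu_k(\theta)-x)$$
is a trigonometric polynomial of degree at most $m\ell$.

Suppose $x\notin\{\mu_1(0),\dots,\mu_N(0)\}$. Then $D_x\not\equiv0$, so it has at most $2m\ell$ zeros in $[0,2\pi)$, counted with multiplicity. The $\mu_k$ are Lipschitz, so if $j$ of them equal $x$ at some point, then $D_x$ vanishes there to order at least $j$. Hence, for all but finitely many $x$,
$$\sum_k\#\{\theta\in[0,2\pi):\mu_k(\theta)=x\}\le2m\ell.$$
Now apply the area formula $\int\phi(\mu_k)|\mu_k'|\,d\theta=\int\phi(x)\,\#\mu_k^{-1}(x)\,dx$ for Lipschitz functions. ∎

**Proposition 7.** *Let $X$ be standard Gaussian, let $Y,B\in\mathbb R^{a\times b}$ be deterministic, and let $\sigma>0$. Put $Q=Y+\sigma X$. For every Borel $\phi\ge0$,*
$$\mathbb E\sum_k\phi(\lambda_k(Q))\,|\partial_B\lambda_k(Q)|\le\frac\kappa\sigma\,\|B\|_2\,\|\phi\|_{L^1}.$$

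*Proof.* Write $\Gamma_k=\nabla\lambda_k(Q)$, which is defined almost surely.

*Step 1: one row.* Fix a unit vector $u\in\mathbb R^a$. The vector $z=X^Tu$ is standard Gaussian and independent of $X^\perp=X-uz^T$. Let $z'$ be a standard Gaussian vector independent of $X$, and put
$$Q(\theta)=Y+\sigma X^\perp+\sigma u(z\cos\theta+z'\sin\theta)^T.$$
For each $\theta$, the matrix $Q(\theta)$ has the law of $Q$, so it lies in $\Omega$ almost surely. Its $\theta$-derivative is $\sigma uz_\theta^T$, where $z_\theta=-z\sin\theta+z'\cos\theta$ is standard Gaussian and independent of $Q(\theta)$. Therefore
$$\mathbb E\Big[\big|\tfrac d{d\theta}\lambda_k(Q(\theta))\big|\ \Big|\ Q(\theta)\Big]=\sigma\sqrt{2/\pi}\;\big|\nabla\lambda_k(Q(\theta))^Tu\big|.$$
Apply Lemma 6 with $\rho=1$ to each sample path, and take expectations. By Fubini's theorem,
$$\mathbb E\sum_k\phi(\lambda_k(Q))\,|\Gamma_k^Tu|\le\frac{m}{\sigma\sqrt{2\pi}}\,|u|\,\|\phi\|_{L^1}.\tag{2.2}$$
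By homogeneity this holds for all $u\in\mathbb R^a$.

*Step 2: an arbitrary direction.* Let $\zeta$ be an independent standard Gaussian vector in $\mathbb R^b$. If $M\ne0$ has singular values $s_i$, concavity of the square root gives
$$\mathbb E|M\zeta|=\mathbb E\Big(\sum s_i^2\zeta_i^2\Big)^{1/2}\ge\frac{\sum s_i^2\,\mathbb E|\zeta_i|}{\|M\|_2}=\sqrt{2/\pi}\,\|M\|_2.$$
By Lemma 5, $\Gamma_k^TB$ has rank at most $m$. Hence
$$|\partial_B\lambda_k(Q)|=|\operatorname{Tr}\Gamma_k^TB|\le\sqrt m\,\|\Gamma_k^TB\|_2\le\sqrt{\pi m/2}\;\mathbb E_\zeta|\Gamma_k^TB\zeta|.$$
Use (2.2) with $u=B\zeta$, and then $\mathbb E|B\zeta|\le\|B\|_2$. The resulting constant is $\sqrt{\pi m/2}\cdot m/\sqrt{2\pi}=\kappa$. ∎

## 3. Proof of Theorem 3

Suppose first that $f$ is $C^1$ with $f'$ bounded and integrable. Then $F(X)=\operatorname{Tr}f(P(X))$ is $C^1$ with polynomially bounded gradient. We have $\partial_BF=\operatorname{Tr}(f'(P)\partial_BP)$, which equals $\sum_kf'(\lambda_k)\partial_B\lambda_k$ on $\Omega$.

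Let $(X_t)$ be standard Brownian motion in $\mathbb R^{a\times b}$, and let $\mathcal H_tG(Y)=\mathbb EG(Y+X_t)$ be the heat semigroup. By Itô's formula, the martingale $M_t=\mathcal H_{1-t}F(X_t)$ satisfies
$$M_t=\mathbb EF(X_1)+\int_0^t\langle\mathcal H_{1-u}\nabla F(X_u),dX_u\rangle,\qquad M_1=F(X_1).\tag{3.1}$$

Take any pointwise Borel decomposition $f'=g_1+g_2$. Apply Proposition 7 to $|g_1|$ and Lemma 5 to $g_2$, and take the supremum over $\|B\|_2=1$. For every $Y$ this gives
$$\|\mathcal H_t\nabla F(Y)\|_2\le\kappa t^{-1/2}\|g_1\|_{L^1}+\sup|g_2|\cdot\mathcal H_tL(Y).\tag{3.2}$$

### Part (a)

Write $\omega=\omega_{f'}$. For $\delta>0$, the set $A=\{|f'|>\omega(\delta)/\delta\}$ has measure at most $\delta$. Otherwise a subset of measure $\delta$ would contradict the definition of $\omega(\delta)$. So $g_1=f'1_A$ satisfies $\|g_1\|_{L^1}\le\omega(\delta)$, and $g_2=f'-g_1$ satisfies $|g_2|\le\omega(\delta)/\delta$. Taking $\delta=\sqrt t$ in (3.2) gives
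$$\|\mathcal H_t\nabla F(Y)\|_2\le\big(\kappa+\mathcal H_tL(Y)\big)\frac{\omega(\sqrt t)}{\sqrt t}.\tag{3.3}$$
By Jensen's inequality, $\mathbb E(\mathcal H_tL(X_{1-t}))^2\le\Lambda^2$. The Itô isometry now yields
$$\operatorname{Var}F(X_1)\le(\kappa+\Lambda)^2\int_0^1\omega(\sqrt t)^2\,\frac{dt}t=2(\kappa+\Lambda)^2[f']^2.$$

For general $f$, convolve with a smooth probability density supported in $[-\varepsilon,\varepsilon]$. This does not increase $\omega_{f'}$, and the mollified functions converge uniformly to $f$ as $\varepsilon\to0$. The bound passes to the limit.

### Part (b)

Assume $f'\in C_c^\infty$ and $\|f'\|_{L^1}\le1$, and fix $0<\tau\le1$. By (3.2) with $g_2=0$, the quadratic variation of $M$ satisfies the deterministic bound
$$\langle M\rangle_{1-\tau}\le\kappa^2\log(1/\tau).\tag{3.4}$$

To control the last increment, let $X_1'$ be a conditionally independent copy of $X_1$ given $X_{1-\tau}$. By Jensen's inequality,
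$$\mathbb E|M_1-M_{1-\tau}|\le\mathbb E|F(X_1)-F(X_1')|.$$
Let $X(\theta)=G\cos\theta+G'\sin\theta$, with $G,G'$ independent standard Gaussian matrices. This process is stationary. The pair $(X_1,X_1')$ has the law of $(X(0),X(\alpha))$, where $\alpha=\arccos(1-\tau)\le\frac\pi2\sqrt\tau$. By Lemma 6,
$$\mathbb E|M_1-M_{1-\tau}|\le\frac\alpha{2\pi}\,\mathbb E\int_0^{2\pi}\Big|\frac d{d\theta}F(X(\theta))\Big|\,d\theta\le\frac\alpha{2\pi}\,2mN\le\tfrac12mN\sqrt\tau.\tag{3.5}$$

The oscillation of $F$ is at most $N$, so $|M_1-M_{1-\tau}|\le N$. By orthogonality of martingale increments,
$$\operatorname{Var}F\le\kappa^2\log(1/\tau)+\tfrac12mN^2\sqrt\tau.$$
The choice $\tau=N^{-4}$ gives $\operatorname{Var}F\le m^3\log N+m/2$.

For the tail bound, choose $\sqrt\tau=e^{-v}/(mN)$ and put $T=m^{3/2}\sqrt{v(v+\log(mN))}$. The exponential martingale inequality with (3.4), and Markov's inequality with (3.5), give
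$$\mathbb P(|F-\mathbb EF|>1+T)\le2\exp\Big(-\frac{T^2}{2\kappa^2\log(1/\tau)}\Big)+\tfrac12e^{-v}\le3e^{-v}.\tag{3.6}$$

The indicators of $(-\infty,x]$ and $(-\infty,x)$ are bounded pointwise limits of such functions $f$. So the variance bound and (3.6) hold for $\mathcal N(x)$ and for $\mathcal N(x-)$.

Finally, put $x_j=\inf\{x:\mathbb E\mathcal N(x)\ge j\}$ for $1\le j<N$, and put $x_0=-\infty$, $x_N=\infty$. Then $\mathbb E\mathcal N(x_j)\ge j$ and $\mathbb E\mathcal N(x_{j+1}-)\le j+1$. By monotonicity, $\sup|\mathcal N-\mathbb E\mathcal N|$ exceeds the largest deviation at the points $x_j$ and $x_j-$ by at most $1$. The deviations at $\pm\infty$ vanish, so a union bound over $2(N-1)$ events finishes the proof. ∎

## 4. Proof of Theorem 1

Assume (A1). Constants $c$ do not depend on $N$.

### 4.1. Moment and derivative bounds

Collect the real Gaussian coordinates of $Z_1,\dots,Z_s$ into one standard real Gaussian $N\times n$ matrix $X$, where $n=\beta\sum_rp_r=O(N)$. Then $Z_r=XJ_r$ for deterministic matrices $J_r$ with $J_r^*J_r=I$. With $\hat X=X/\sqrt N$,
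$$W_r=C_r^{1/2}\hat XJ_rJ_r^*\hat X^TC_r^{1/2}.$$
So for a fixed nonconstant self-adjoint $q$, the matrix $P=q(W)$ has the form (1.1), with $m$ independent of $N$. Rescaling the factors in (2.1), we write
$$\partial_BP=N^{-1/2}\sum_{i=1}^mU_iB^{\epsilon_i}V_i.$$
Up to fixed scalars, $U_i$ and $V_i$ are products of the factors $C_r^{1/2}$, $J_rJ_r^*$, $\hat X$ and $\hat X^T$. Each contains at least one factor $C_r^{1/2}$.

Write $|A|_p=N^{-1/p}\|A\|_p$. Suppose such a product $U$ has $l$ Gaussian factors and $j\ge1$ covariance factors. By Hölder's inequality,
$$|U|_p\le\|\hat X\|^l\prod_{i=1}^j|C_{r_i}^{1/2}|_{pj},\qquad\text{where}\quad|C_r^{1/2}|_{2k}^{2k}=\operatorname{tr}C_r^k.\tag{4.1}$$
The function $\|X\|$ is $1$-Lipschitz and has mean at most $\sqrt N+\sqrt n$. By Gaussian concentration, there is $K_0$ such that $\limsup_N\mathbb E\|\hat X\|^k\le K_0^k$ for all $k$. Consequently, for each even $p$,
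$$\text{every moment of }|U_i|_p,\ |V_i|_p\text{ and }|P|_p\text{ is bounded in }N.\tag{4.2}$$

For $\|B\|_2=1$, Hölder's inequality also gives
$$\|\partial_BP\|_1\le\sum_i|U_i|_4|V_i|_4,\qquad|\operatorname{Tr}(f'(P)\partial_BP)|\le|f'(P)|_4\sum_i|U_i|_8|V_i|_8.\tag{4.3}$$
The first inequality shows that $\Lambda$ is bounded in $N$. So Theorem 3(a) gives
$$\operatorname{Var}\operatorname{Tr}f(P)\le c\,[f']^2\qquad(f'\in L^1).\tag{4.4}$$
Combine the second inequality with the Gaussian Poincaré inequality and Cauchy–Schwarz. For $f\in C^1$ with polynomially bounded derivative, this gives
$$\operatorname{Var}\operatorname{Tr}f(P)\le c\,\big(\mathbb E\operatorname{tr}f'(P)^4\big)^{1/2}.\tag{4.5}$$
The constants in (4.4) and (4.5) do not depend on $f$.

### 4.2. Reduction to smooth functions

**Lemma 8.** *For every $f\in\mathcal D$ and $\varepsilon>0$ there is $f_\varepsilon$ with $f_\varepsilon'\in C_c^\infty$ and*
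$$\sup_N\operatorname{Var}\operatorname{Tr}(f-f_\varepsilon)(P)\le\varepsilon.$$

*Proof.* Let $f'=g+h$ as in the definition of $\mathcal D$. Write $f'=\tilde g+h_R$, where $\tilde g=g+h1_{[-R,R]}$ and $h_R=h1_{\{|x|>R\}}$.

We have $|h_R(x)|\le cR^{-1}(1+|x|)^{k+1}$. Mollifications of $h_R$ at scales at most $1$ satisfy the same bound with a larger $c$. Apply (4.5) and (4.2) to their primitives, and remove the mollification by dominated convergence. This shows that the statistic defined by a primitive of $h_R$ has variance at most $cR^{-2}$, uniformly in $N$. Fix $R$ large.

Next, $\tilde g\in L^1$ and $[\tilde g]<\infty$. Let $g_j\in C_c^\infty$ be the mollification of $\tilde g1_{[-j,j]}$ at scale $1/j$. Then $g_j\to\tilde g$ in $L^1$ and $\omega_{g_j}\le\omega_{\tilde g}$. Hence
$$\omega_{\tilde g-g_j}(\delta)\le\min\big(2\omega_{\tilde g}(\delta),\ \|\tilde g-g_j\|_{L^1}\big).$$
Dominated convergence gives $[\tilde g-g_j]\to0$. By (4.4), we can take $f_\varepsilon$ to be a primitive of $g_j$ with $j$ large. ∎

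### 4.3. Asymptotic normality

The next lemma is a form of Chatterjee's inequality [Ch]. We include its short proof.

**Lemma 9.** *Let $F$ be a real $C^2$ function of a standard Gaussian vector $X$, with polynomially bounded first and second derivatives. Then*
$$\big|\mathbb Ee^{i(F-\mathbb EF)}-e^{-\operatorname{Var}(F)/2}\big|\le\Delta:=(\mathbb E|\nabla F|^4)^{1/4}(\mathbb E\|\nabla^2F\|^4)^{1/4}.$$

*Proof.* Assume $\mathbb EF=0$ and put $\sigma^2=\operatorname{Var}F$. With $X'$ an independent copy of $X$, define
$$T=\int_0^1\big\langle\nabla F(X),\nabla F(\rho X+\sqrt{1-\rho^2}X')\big\rangle\,d\rho.$$
The Gaussian covariance identity gives $\mathbb ET=\sigma^2$ and $\mathbb E[Fe^{itF}]=it\,\mathbb E[Te^{itF}]$. The Poincaré inequality in $(X,X')$, followed by the Minkowski and Cauchy–Schwarz inequalities, gives $\operatorname{Var}T\le4\Delta^2$.

So $\varphi(t)=\mathbb Ee^{itF}$ satisfies $|\varphi'(t)+t\sigma^2\varphi(t)|\le2t\Delta$ for $t\ge0$. Integrating the derivative of $e^{t^2\sigma^2/2}\varphi(t)$ over $[0,1]$ proves the claim. ∎

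*Proof of Theorem 1(a).* Let $f'\in C_c^\infty$ and $F=\operatorname{Tr}f(P)$. By (4.2) and (4.3), $\mathbb E\|\nabla F\|_2^4$ is bounded. The Daleckii–Krein formula gives
$$\partial_B^2F=\operatorname{Tr}(f'(P)\partial_B^2P)+\sum_{k,l}\frac{f'(\lambda_k)-f'(\lambda_l)}{\lambda_k-\lambda_l}\,|\psi_k^*(\partial_BP)\psi_l|^2,$$
where the quotient means $f''(\lambda_k)$ when $\lambda_k=\lambda_l$.

Put $\Theta=1+\|\hat X\|+\max_r\|C_r\|$. Each term of $\partial_B^2P$ contains two copies of $B/\sqrt N$ or its transpose. So for $\|B\|_2=1$,
$$|\partial_B^2F|\le\|f'\|_\infty\|\partial_B^2P\|_1+\|f''\|_\infty\|\partial_BP\|_2^2\le cN^{-1}\Theta^c.$$
For every $k$ we have $\|C_r\|\le(N\operatorname{tr}C_r^k)^{1/k}=O(N^{1/k})$. Hence $(\mathbb E\|\nabla^2F\|^4)^{1/4}=O(N^{-1+\varepsilon})$ for every $\varepsilon>0$.

Lemma 9, applied to $\sum_j\xi_j\operatorname{Tr}f_j(q_j(W))$, proves (a) when all $f_j'\in C_c^\infty$. For a centered real variable $S$, both $\mathbb Ee^{iS}$ and $e^{-\operatorname{Var}(S)/2}$ are $1$-Lipschitz functions of $S\in L^2$. Lemma 8 therefore extends (a), including the boundedness of $\Sigma_N$, to all $f_j\in\mathcal D$. ∎

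### 4.4. Convergence of the covariance

*Proof of Theorem 1(b).* By (a), it suffices to show that $\Sigma_N$ converges.

**Polynomial $f_j$.** This case is known [B, R], and the following short argument covers both values of $\beta$. Put $Y_r=C_r^{1/2}Z_r$. Then
$$\mathbb E(Y_r)_{ia}\overline{(Y_r)_{jb}}=(C_r)_{ij}\delta_{ab},$$
and $\mathbb E(Y_r)_{ia}(Y_r)_{jb}=0$ when $\beta=2$.

Expand the traces of two words $w(W)$ and $w'(W)$ in the entries of the $Y_r$. By Wick's formula, their bilinear covariance is a sum over the pairings $\pi$ that join the two traces. For fixed $\pi$, the sum over column indices gives a monomial in $p_1,\dots,p_s$. Each row index occurs in exactly two factors, so the sum over row indices gives a product of traces of words in the $C_r$. For $\beta=1$ this uses $C_r^T=C_r$. The covariance therefore equals
$$\sum_\pi N^{e(\pi)}\prod_r(p_r/N)^{a_r(\pi)}\prod_j\operatorname{tr}w_{\pi,j}(C_1,\dots,C_s),$$
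where the exponents and the words depend only on $\pi$.

When $C_r=I$ and $p_r=N$, this is $\sum_\pi N^{e(\pi)}$, and it is bounded by part (a). So $e(\pi)\le0$ for every $\pi$. Convergence now follows from (A2).

**General $f_j$ under (A3).** By (4.1) there is $R$, depending on $q$, such that $\limsup_N\mathbb E\operatorname{tr}P^{2k}\le R^{2k}$ for all $k$. Put $I=[-R-1,R+1]$. For $2k\ge l$,
$$\limsup_N\mathbb E\operatorname{tr}\big(|P|^l1_{I^c}(P)\big)\le(R+1)^l\Big(\frac R{R+1}\Big)^{2k}.$$
Letting $k\to\infty$ shows that the left side is zero for every $l\ge0$.

If $f'\in C_c^\infty$, choose a polynomial $\tilde f$ with $|f'-\tilde f'|\le\varepsilon$ on $I$. By (4.5),
$$\limsup_N\operatorname{Var}\operatorname{Tr}(f-\tilde f)(P)\le c\varepsilon^2.\tag{4.6}$$
By this and Lemma 8, each coordinate of $S_N$ is approximated arbitrarily well in $L^2$, for all large $N$, by the centered trace of a fixed polynomial. The variances are bounded and the polynomial covariances converge. Hence $\Sigma_N$ is a Cauchy sequence. ∎

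In particular, for $\beta=2$ the matrix $\Sigma$ is the limit of Bryc's covariances along these polynomial approximations.

## 5. Proof of Theorem 2

We use the classical variance formula for $C_1=I$ and $p_1=N$. If $f'\in C_c^\infty$, the limiting variance of $\operatorname{Tr}f(W_1)$ is
$$V(f)=\frac1{2\beta\pi^2}\int_0^4\!\!\int_0^4\Big(\frac{f(x)-f(y)}{x-y}\Big)^2\frac{4-(x-2)(y-2)}{\sqrt{4-(x-2)^2}\sqrt{4-(y-2)^2}}\,dx\,dy.\tag{5.1}$$
For $\beta=1$ this is [LP, Theorem 4.2]. For $\beta=2$ and polynomial $f$ it is the Chebyshev diagonalization of [CD, KMS], namely $V(f)=\frac14\sum_kka_k^2$ when $f(2+2\cos\theta)=\sum_ka_k\cos k\theta$. It extends to smooth $f$ by (4.6).

Substitute $x=2+2\cos\theta$ and $y=2+2\cos\theta'$. The last fraction in (5.1) becomes $(1-\cos\theta\cos\theta')/(\sin\theta\sin\theta')$, which is at least $1$.

Let $\mathcal M$ be the space of real $g\in L^1$, supported in $[0,4]$, such that
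$$\|g\|_{\mathcal M}=\sup_{0<\delta\le1}\omega_g(\delta)/\omega(\delta)<\infty.$$
This norm dominates a multiple of the $L^1$ norm and is lower semicontinuous under $L^1$ convergence. So $\mathcal M$ is a Banach space. Put $f_g(x)=\int_{-\infty}^xg$ and
$$T_Ng=\operatorname{Tr}f_g(W_1)-\operatorname{Tr}f_g(W_1'),$$
where $W_1'$ is an independent copy of $W_1$. The map $T_N$ is linear, and $|T_Ng|\le N\|g\|_{L^1}$.

Suppose the theorem is false. Then $(T_Ng)_N$ is tight for every $g$ in the unit ball, and hence for every $g\in\mathcal M$. So the closed sets
$$\mathcal K_j=\{g:\mathbb P(|T_Ng|>j)\le1/10\text{ for all }N\}$$
cover $\mathcal M$. By Baire's theorem, some $\mathcal K_j$ contains a closed ball of radius $\rho>0$. Subtracting its center gives
$$\mathbb P(|T_Ng|>2j/\rho)\le1/5\qquad\text{for all }N\text{ and all }\|g\|_{\mathcal M}\le1.$$
For smooth $g$, Theorem 1 shows that $T_Ng$ converges in law to $N(0,2V(f_g))$. Hence $V(f_g)$ is bounded over the smooth elements of the unit ball.

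Now let $g_*(x)=\omega'(x-2)1_{(2,3)}(x)$. Since $\omega'$ is nonnegative and nonincreasing, $\omega_{g_*}=\omega$ on $[0,1]$. The mollifications $g_\varepsilon$ of $g_*$ at scales $\varepsilon<1$ are therefore smooth elements of the unit ball. Restrict (5.1) to $x=2+\delta$ and $y=2-t$ with $\delta,t\in(0,1)$. By Fatou's lemma,
$$2\beta\pi^2\liminf_{\varepsilon\to0}V(f_{g_\varepsilon})\ge\int_0^1\!\!\int_0^1\frac{\omega(\delta)^2}{(\delta+t)^2}\,dt\,d\delta=\int_0^1\frac{\omega(\delta)^2}{\delta(1+\delta)}\,d\delta=\infty.$$
This is a contradiction. ∎

## 6. The counting field and non-Gaussian entries

*Proof of Corollary 4.* Put $h_N=\chi\cdot(\mathcal N-\mathbb E\mathcal N)$. Let $p>1$, and let $\phi\in L^p$ have compact support. Then $\int\phi\,\mathcal N=\operatorname{Tr}f(q(W))$ for $f(x)=\int_x^\infty\phi$. By (4.4),
$$\mathbb E\Big|\int\phi\,(\mathcal N-\mathbb E\mathcal N)\Big|^2\le c[\phi]^2\le c_p\|\phi\|_{L^p}^2.\tag{6.1}$$

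Fix $0<\gamma<\min(\varepsilon,1)$. Let $k_\gamma$ be the Bessel kernel with Fourier transform $(1+\xi^2)^{-\gamma/2}$, so that $\|h\|_{H^{-\gamma}}=\|k_\gamma*h\|_{L^2}$. It satisfies the standard bound $0\le k_\gamma(x)\le c|x|^{\gamma-1}e^{-|x|/2}$. For $1<p<1/(1-\gamma)$ it follows that
$$\|k_\gamma(x-\cdot)\chi\|_{L^p}\le ce^{-|x|/2}.$$
Apply (6.1) to $\phi=k_\gamma(x-\cdot)\chi$ and integrate over $x$. This gives $\sup_N\mathbb E\|h_N\|_{H^{-\gamma}}^2<\infty$.

All the $h_N$ are supported in one compact set. By Rellich's theorem and Markov's inequality, their laws are tight in $H^{-\varepsilon}$. By Theorem 1(b), their pairings with finitely many functions in $C_c^\infty$ converge jointly to centered Gaussian vectors. This identifies the limit. ∎

**Proposition 10.** *Fix $0<\sigma\le1$ and $K<\infty$. In the representation $Z_r=XJ_r$ of §4.1, replace the entries of $X$ by*
$$X_{ij}=u_{ij}(\eta_{ij})+\sigma G_{ij},$$
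*where all $\eta_{ij},G_{ij}$ are independent $N(0,1)$ variables. Assume that $u_{ij}\in C^2$, $\mathbb Eu_{ij}(\eta_{ij})=0$ and $|u_{ij}'|,|u_{ij}''|\le K$. Then Theorem 1(a) still holds.*

*Proof.* Put $Y=(u_{ij}(\eta_{ij}))$. The entries of $X$ are independent, centered and uniformly sub-Gaussian, so every moment of $\|\hat X\|$ is bounded [V, §4.4]. The laws of $Y$ and $X$ satisfy Poincaré inequalities with constants $K^2$ and $K^2+1$. Thus (4.2), (4.3) and (4.5) remain valid, and $\Lambda^2=\mathbb EL(X)^2$ is bounded.

Condition on $Y$ and use the martingale representation (3.1) on a time interval of length $\sigma^2$. Then apply the Poincaré inequality to the conditional mean $\mathcal H_{\sigma^2}F(Y)$. Since (3.3) holds for every shift, we obtain
$$\operatorname{Var}\operatorname{Tr}f(P)\le(\kappa+\Lambda)^2\big(2[f']^2+K^2\sigma^{-2}\omega_{f'}(\sigma)^2\big).$$
As $\omega_{f'}(\sigma)\le\|f'\|_{L^1}$, this bound can replace (4.4) in the proof of Lemma 8.

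For $f'\in C_c^\infty$, regard $F$ as a function of the Gaussian vector $(\eta,G)$. Its gradient is bounded in $L^4$. By the chain rule, the norm of its Hessian is at most
$$(K^2+1)\|\nabla^2F\|+K\max_{i,j}|\partial F/\partial X_{ij}|.$$
A matrix unit has trace norm $1$, so $|\partial F/\partial X_{ij}|\le cN^{-1/2}\Theta^c$. The Hessian norm therefore tends to zero in $L^4$, and Lemma 9 concludes the proof as in §4.3. ∎
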